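\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[leqno]{amsmath}
\usepackage{indentfirst}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf E}
\newcommand{\Id}{\mathbf I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\aeff}{a^{\rm eff}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\title{Diffusion approximation for random non-autonomous parabolic operators:
measurable coefficients and arbitrary scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
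We study a divergence form parabolic equation in $\R^d$ whose matrix
$a(x/\eps,t/\eps^\alpha)$ is periodic in space and random stationary in time.
For every $\alpha>0$ and every $d$ we show that the centred solution, divided by
$\eps^{\alpha/2}$, converges in law to the solution of an SPDE with additive noise.
The matrix is only bounded, measurable and elliptic, the initial function is only
square integrable, and the strong mixing coefficient is only integrable. Without
this integrability the normalized variance may blow up. For $\alpha<2$ we also obtain
the higher order expansion for coefficients driven by a diffusion process, which in
dimension $d\ge2$ was known only for $\alpha\le1$.
\end{abstract}

\section{Introduction}

This paper deals with the random fluctuations, for small $\eps>0$, of the solution of
\begin{equation}\label{ori}
\partial_tu^\eps=\dv\Big[a\Big(\frac x\eps,\frac t{\eps^\alpha}\Big)\nabla u^\eps\Big]
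\quad\text{in }\R^d\times(0,T],\qquad u^\eps(x,0)=\varphi(x).
\end{equation}
The matrix $a(z,s)$ is uniformly elliptic, periodic in $z$ and stationary in $s$.
The exponent $\alpha$ is any positive number.

By \cite{ZKO,KP}, the functions $u^\eps$ converge to the solution of a deterministic
problem with constant coefficients,
\begin{equation}\label{eff}
\partial_tu^0=\dv(\aeff\nabla u^0),\qquad u^0(x,0)=\varphi(x).
\end{equation}
Our aim is the central limit theorem that goes with this law of large numbers.

For media that are random in space there is a precise quantitative theory, see
\cite{AKM,GO,DGO} for elliptic and \cite{ABM,Lau,GX} for parabolic equations. In
\eqref{ori}, however, the medium does not decorrelate in space. The fluctuations for
\eqref{ori} were studied by Kleptsyna, Piatnitski and Popier in three papers, always
for symmetric $a$ and regular, rapidly decaying $\varphi$. They pay special attention
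to the \emph{diffusion case} $a(z,s)={\rm a}(z,Y_s)$, where ${\rm a}$ is a regular
function and $Y$ is a stationary diffusion process.

The paper \cite{KPP15} treats $\alpha=2$, either in the diffusion case or under
integrability of the maximal correlation coefficient; a nonlocal analogue is given in
\cite{KPP26}. The paper \cite{KPP24}, which is our starting point, treats $\alpha<2$
for coefficients that are smooth in both variables and whose strong mixing coefficient
$\gamma$ satisfies $\int_0^\infty\gamma^{1/2}<\infty$. It also covers the diffusion
case for $\alpha\le1$. Finally, \cite{KPP22} covers the diffusion case for all
$\alpha\ne2$, in the weak topology of $L^2$, by a method limited to $d=1$. Thus for
$d\ge2$ we know of no earlier result with $\alpha>2$, and of none with $1<\alpha<2$
and coefficients that are not smooth in time.

We prove the central limit theorem for all $\alpha>0$ and all $d$, with no regularity
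or symmetry of $a$, for all $\varphi\in L^2(\R^d)$, and under the condition
$\int_0^\infty\gamma<\infty$. This is Ibragimov's condition \cite{Ib} for sums of
bounded variables. For $\alpha<2$ the convergence is strong in $L^2$, and $u^\eps$
can be centred by the solution of a single equation with constant coefficients. For
$\alpha\ge2$ we centre by $\E u^\eps$, and the convergence is strong after the
oscillations on the scale of the period are filtered out.

For $\alpha\le2$ we do not expand the corrector in powers of $\eps^{2-\alpha}$, but
keep this number as a parameter in a parabolic cell problem. This idea is due to Geng
and Shen \cite{GS}, who used it for time periodic coefficients. We combine it with the
Bloch decomposition, as is done for operator error estimates \cite{Su}. The resulting
error is $O(\eps)$, which is too large when $\alpha>2$. That case is the main
difficulty. It rests on an optimal variance bound which holds for an arbitrary
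dependence of the coefficients on $x$. The bound is proved by induction over time
scales, in the general spirit of \cite{AKM,GO}.

\medskip
The plan is the following.
\begin{itemize}
\item Section \ref{s2} contains the assumptions, the main result (Theorem \ref{t1})
and its proof for $\alpha\le2$.
\item Section \ref{s3} establishes the variance bound (Theorem \ref{t2}) and completes
the proof of Theorem \ref{t1} for $\alpha>2$.
\item Section \ref{s4} derives the higher order expansion in the smooth and the
diffusion cases for all $\alpha<2$ (Theorem \ref{t3}).
\end{itemize}

\section{The measurable case}\label{s2}

Our hypotheses on the data of \eqref{ori} are these.
\begin{itemize}
\item[\bf a1.] The matrix $a$ is real, and there is $\lambda\in(0,1]$ such that
$a\xi\cdot\xi\ge\lambda|\xi|^2$ and $|a\xi|\le\lambda^{-1}|\xi|$ for all $\xi\in\R^d$.
\item[\bf a2.] $\varphi\in L^2(\R^d)$.
\item[\bf m1.] $a(z,s,\omega)=\mathtt a(z,\mathcal T_s\omega)$, where $\mathtt a$ is
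measurable and $\Z^d$-periodic in $z$, and $\mathcal T_s$ is a measurable, measure
preserving, ergodic flow on $(\Omega,\cF,\mathbf P)$.
\item[\bf m2.] $\displaystyle\int_0^\infty\gamma(r)\,dr<\infty$.
\end{itemize}
Together they form Condition {\bf (M)}. Here
$$
\gamma(r)=\sup\big\{|\mathbf P(A\cap B)-\mathbf P(A)\mathbf P(B)|:\
A\in\cF_{(-\infty,0]},\ B\in\cF_{[r,\infty)}\big\},
$$
and $\cF_I$ is generated by the restriction of $a$ to $\R^d\times I$, seen as an
element of $L^1_{\rm loc}$.

Throughout, $\eta=\eps^\alpha$ and, unless it is a free parameter,
$\kappa=\eps^{2-\alpha}$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the
scalar product of $L^2(\R^d)$ or $L^2(\T^d)$, and $\langle\cdot\rangle$ for the mean
over $\T^d$. For a random element $X$ we put $\ov X=\E X$ and $\wt X=X-\E X$. If $X$
takes values in a Hilbert space, $\|X\|_p$ is its norm in $L^p(\Omega)$.

We use two facts about mixing. First, if $X$ and $X'$ are bounded, take values in a
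separable Hilbert space, and are measurable with respect to $\cF_{(-\infty,s]}$ and
$\cF_{[s+r,\infty)}$, then (see \cite{DP,MPU})
\begin{equation}\label{cov}
|\E(\wt X,\wt X')|\le C\gamma(r)\|X\|_\infty\|X'\|_\infty
\end{equation}
with an absolute constant $C$. Second, a bounded centred stationary sequence in $\R^n$
with summable strong mixing coefficients satisfies the invariance principle, with a
possibly degenerate limit (see \cite{Ib,DMR}).

\subsection{Homogenized problem and first corrector}

All correctors are periodic with zero mean, and $(\nabla\chi)^{ij}=\partial_i\chi^j$.
For $\kappa\ge0$ let $\chi^\kappa(z,s)$ be the stationary solution of
\begin{equation}\label{cell}
\kappa\,\partial_s\chi^\kappa=\dv\big(a(\Id+\nabla\chi^\kappa)\big),
\end{equation}
and set
$$
A^\kappa(s)=\big\langle a(\Id+\nabla\chi^\kappa)\big\rangle,\qquad
\hat a^\kappa=\E A^\kappa .
$$
For $\kappa=0$ this is an elliptic problem with parameter $s$. For $\kappa>0$ its
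solvability is recalled in Section \ref{s23}. Let $\chi^\infty(z)$ solve
$\dv(\ov a(\Id+\nabla\chi^\infty))=0$, and let $\chi^\infty_*$ solve the same equation
with the transposed matrix $\ov a^{\,\top}$. The effective matrix and the noise are
$$
\begin{array}{lll}
\aeff=\hat a^0,&\Xi=\wt A^0&\text{if }\alpha<2,\\[1mm]
\aeff=\hat a^1,&\Xi=\wt A^1&\text{if }\alpha=2,\\[1mm]
\aeff=\langle\ov a(\Id+\nabla\chi^\infty)\rangle,\quad&
\Xi=\big\langle(\Id+\nabla\chi_*^\infty)^\top\,\wt a\,(\Id+\nabla\chi^\infty)\big\rangle
\quad&\text{if }\alpha>2.
\end{array}
$$
Define
$$
W^\eps(t)=\eta^{1/2}\int_0^{t/\eta}\Xi(s)\,ds,\qquad
\Lambda=\lim_{\eps\to0}\E\big[W^\eps(1)\otimes W^\eps(1)\big].
$$
The limit exists by Lemma \ref{l_noise}. This normalization of $\Lambda$ is that of
\cite{KPP15}; the formula in Section 2.2 of the arXiv version of \cite{KPP24} carries
an extra factor $1/2$.

\subsection{Main result}

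Let $K=[-\pi,\pi)^d$. Denote by $\Pi_\eps$ the orthogonal projection of $L^2(\R^d)$
onto the functions whose Fourier transform is supported in $K/\eps$. It tends strongly
to the identity.

\begin{thm}\label{t1}
Assume {\bf (M)}, let $\alpha>0$ and $d\ge1$, and put
$U^\eps=\eps^{-\alpha/2}(u^\eps-\E u^\eps)$. Let
$v^0=(\Lambda^{1/2}W_t):\nabla^2u^0$ be the mild solution of
\begin{equation}\label{spde}
dv^0=\dv(\aeff\nabla v^0)\,dt+(\Lambda^{1/2})^{ijkl}\,\partial_i\partial_ju^0\,dW_t^{kl},
\qquad v^0(x,0)=0,
\end{equation}
where $W$ is a standard Brownian motion in $\R^{d^2}$. Then, as $\eps\to0$:
\begin{itemize}
\item[\rm(i)] $\Pi_\eps U^\eps$ converges in law to $v^0$ in the norm topology of
$L^2(\R^d\times(0,T))$, and
\begin{equation}\label{main}
\E\big\|\Pi_\eps U^\eps-W^\eps:\nabla^2u^0\big\|^2_{L^2(\R^d\times(0,T))}\longrightarrow0 .
\end{equation}
\item[\rm(ii)] $U^\eps$ converges in law to $v^0$ in $L^2(0,T;H^{-\sigma}(\R^d))$ for
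every $\sigma>0$.
\item[\rm(iii)] If $\alpha<2$, then {\rm(i)} remains true with $\Pi_\eps U^\eps$
replaced by $U^\eps$ or by $\eps^{-\alpha/2}(u^\eps-u^{0,\kappa})$. Here $u^{0,\kappa}$
solves \eqref{eff} with $\hat a^\kappa$, $\kappa=\eps^{2-\alpha}$, in place of $\aeff$.
\end{itemize}
\end{thm}

\begin{remark}[The mixing rate]
Condition {\bf m2} is sharp for the size of the variance. Let $g$ be any convex
Lipschitz function on $[0,\infty)$ that decreases to $0$ and has $\int g=\infty$. Take a
Poisson family of intervals $[s,s+r]$ with intensity $ds\otimes g''(dr)$. Put
$a=a_0(s)\Id$, where $a_0=1$ on the union of the intervals and $a_0=2$ elsewhere. The
mean number of intervals containing $[0,r]$ is $g(r)$. Deleting them makes the past of
$0$ independent of the future of $r$, so $\gamma\le Cg$. The covariance of $a_0$ equals
$e^{-2g(0)}(e^{g(r)}-1)$, so $L^{-1}\Var\int_0^La_0\to\infty$. Since
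$\hat u^\eps=\exp(-\eta|\xi|^2\int_0^{t/\eta}a_0)\hat\varphi$, Fatou's lemma gives
$\E\|\Pi_\eps U^\eps\|^2_{L^2(\R^d\times(0,T))}\to\infty$ whenever $\varphi\ne0$.
\end{remark}

\begin{remark}[The topology and the centring]
Statement (iii) does not extend to $\alpha=2$. In that case $(1-\Pi_\eps)U^\eps$
contains the term $\wt\chi^1(x/\eps,t/\eps^2)\cdot\nabla u^0$, see \cite{KPP15} or Lemma
\ref{l_fibre}. For $\alpha>2$ we bound the $L^2$ norm of $(1-\Pi_\eps)U^\eps$ only by
$C|\log\eps|^2$ in mean square, and we do not know whether the logarithm is needed. For
$\alpha\ge2$ we do not expand the deterministic function $\E u^\eps$ in powers of
$\eps$. Deterministic expansions are given in \cite{KPP15,KPP22} under the hypotheses
of those papers.
\end{remark}

The proof goes as follows. The Bloch decomposition reduces \eqref{ori} to a family of
problems on the torus. There we approximate the solution with the help of
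$\chi^\kappa$, with a deterministic error that is uniform in $\kappa$. This is enough
for $\alpha\le2$. For $\alpha>2$ the same approximation is used only to identify the
contribution of time intervals of length comparable to $\eta$. The interaction between
longer intervals is shown to be negligible in Section \ref{s3}.

\subsection{Auxiliary problems}\label{s23}

We use the variables $z=x/\eps$, $\tau=t/\eps^2$ and write $b(z,\tau)=a(z,\kappa\tau)$.
The constants below do not depend on $\kappa$. Consider on $\T^d\times\R$ the equation
\begin{equation}\label{aux}
\partial_\tau w=\dv(b\nabla w+J)+h,\qquad\langle h\rangle=0,\quad
\sup_\tau\int_\tau^{\tau+1}\big(\|J\|^2+\|h\|^2\big)\le1 .
\end{equation}
For solutions with zero mean, the energy and Poincar\'e inequalities give
$$
\frac d{d\tau}\|w\|^2+c\|w\|^2_{H^1}\le C\big(\|J\|^2+\|h\|^2\big).
$$
Hence there is exactly one such solution that is bounded in $L^2(\T^d)$ on the whole
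line, and
\begin{equation}\label{auxb}
\|w(\tau)\|^2+\int_\tau^{\tau+1}\|\nabla w\|^2\le C .
\end{equation}
Its difference with the solution starting from $0$ at time $\tau_0$ satisfies
\eqref{auxb} with $Ce^{-c(\tau-\tau_0)}$ on the right. If the data are stationary, so is
$w$ (compare \cite{KPP15}). Any stationary solution with zero mean and finite second
moments satisfies
\begin{equation}\label{auxs}
\E\|\nabla w\|^2\le C\,\E\big(\|J\|^2+\|h\|^2\big).
\end{equation}
In particular $\chi^\kappa$ is well defined. The next lemma is a random version of a
result of \cite{GS}. We denote by $P_N$ the projection onto trigonometric polynomials
of degree at most $N$.

\begin{lmm}\label{l_cor}
We have $\|\nabla\chi^\kappa-\nabla\chi^0\|_2\to0$ as $\kappa\to0$, and
$\|\nabla\chi^\kappa-\nabla\chi^\infty\|_2\to0$ as $\kappa\to\infty$.
\end{lmm}

\begin{proof}
Let $\chi^{0,\delta}$ be a mollification of $\chi^0$ in $s$ on the scale $\delta$. Then
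$\chi^\kappa-\chi^{0,\delta}$ solves the equation in \eqref{aux} with
$J=a\nabla(\chi^{0,\delta}-\chi^0)$ and $h=-\kappa\partial_s\chi^{0,\delta}$. We apply
\eqref{auxs}, and let $\kappa\to0$ and then $\delta\to0$.

Next, $w=\chi^\kappa-\chi^\infty$ solves $\kappa\partial_sw=\dv(a\nabla w+g)$ with the
centred field $g=\wt a(\Id+\nabla\chi^\infty)$. Therefore
$\lambda\E\|\nabla w\|^2\le|\E(g,\nabla w)|$ and
$\|\partial_sP_N\nabla w\|_2\le CN^2/\kappa$. Average $\E(g(s),P_N\nabla w(s))$ over
$s\in[0,L]$ and replace $w(s)$ by $w(0)$. This gives
$$
\E\|\nabla w\|^2\le C\|(1-P_N)g\|_2+C\Big\|\frac1L\int_0^Lg\,ds\Big\|_2+\frac{CN^2L}\kappa .
$$
Let $\kappa\to\infty$, then $L,N\to\infty$, and use the ergodic theorem.
\end{proof}

Put $W^{\eps,\kappa}(t)=\eta^{1/2}\int_0^{t/\eta}\wt A^\kappa\,ds$. For $\alpha=2$ this is
$W^\eps(t)$.

\begin{lmm}\label{l_noise}
The tensor $\Lambda$ exists, $\E|W^\eps(t)-W^\eps(t')|^2\le C|t-t'|$, and for each $t$
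the family $|W^\eps(t)|^2$ is uniformly integrable as $\eps\to0$. The functions
$W^\eps:\nabla^2u^0$ converge in law to $v^0$ in $L^2(\R^d\times(0,T))$. If $\alpha<2$,
then $\sup_{t>0}t^{-1}\E|W^{\eps,\kappa}(t)-W^\eps(t)|^2\to0$.
\end{lmm}

\begin{proof}
Integrals over intervals shorter than $1$ are estimated by the Cauchy--Schwarz
inequality, so it suffices to consider the sequence $\int_n^{n+1}\Xi$. For $\alpha\ne2$
its terms are bounded and $\cF_{[n,n+1]}$-measurable. Thus \eqref{cov} and the
invariance principle apply directly.

For $0\le\kappa\le1$ let $X_n^\kappa=\int_n^{n+1}\wt A^\kappa$. By \eqref{auxb} these
variables are uniformly bounded. Starting the corrector from $0$ at $s=n-r$, we
approximate $X_n^\kappa$ within $Ce^{-cr}$ by a centred $\cF_{[n-r,n+1]}$-measurable
variable $X_n^{\kappa,r}$. So by \eqref{cov} all covariances at lag $n$ between these
sequences are at most $C(\gamma(n/3)+e^{-cn})$, uniformly in $\kappa$ and $r$. This bound
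is summable. By Lemma \ref{l_cor} and dominated convergence, the sum of the absolute
covariances of $X^\kappa-X^0$ tends to $0$ as $\kappa\to0$. This proves the last
statement. The same sum for $X^1-X^{1,r}$ tends to $0$ as $r\to\infty$, and the
invariance principle applies to $X^{1,r}$.

In all three cases we obtain the bound on increments, the existence of $\Lambda$, and
the convergence of the finite dimensional laws of $W^\eps$ to those of $\Lambda^{1/2}W$.
Convergence in law together with convergence of second moments gives uniform
integrability. The bound on increments gives $\E\|W^\eps\|^2_{H^{1/4}(0,T)}\le C$, so
$W^\eps$ converges in law in $L^2(0,T)$. Hence $W^\eps:\nabla^2u^0$ converges in law in
$L^2(\R^d\times(\delta,T))$ for each $\delta>0$. The interval $(0,\delta)$ contributes at
most $C\int_0^\delta t\|\nabla^2u^0\|^2dt$ to the second moment. This tends to $0$ with
$\delta$, because $\int_0^\infty t\|\nabla^2u^0\|^2dt\le C\|\varphi\|^2$.
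\end{proof}

\subsubsection*{Bloch decomposition.}

For $k\in K\setminus\{0\}$ put $D=\nabla+ik$, and let $S_k(\tau,\tau')$ be the propagator
of $\partial_\tau p=D\cdot bDp$ in $L^2(\T^d)$. Fourier series show that
\begin{equation}\label{poin}
|k|\,\|p\|\le\|Dp\|,\qquad\|p-\langle p\rangle\|+\|\nabla p\|\le C\|Dp\| .
\end{equation}
In particular $\|S_k(\tau,0)\|\le e^{-\lambda|k|^2\tau}$. For $f\in L^2(\R^d)$ and
$\xi\in K/\eps$ set
$$
f_\xi(z)=\sum_{n\in\Z^d}\hat f(\xi+2\pi n/\eps)e^{2\pi in\cdot z},
$$
where $\hat f$ is the unitary Fourier transform. Then
\begin{equation}\label{bloch}
\|f\|^2=\int_{K/\eps}\|f_\xi\|^2d\xi,\qquad(\Pi_\eps f)_\xi=\langle f_\xi\rangle,\qquad
u^\eps(t)_\xi=S_{\eps\xi}(t/\eps^2,0)\varphi_\xi .
\end{equation}

Write $\chi$ and $A$ for $\chi^\kappa(z,\kappa\tau)$ and $A^\kappa(\kappa\tau)$. Let $\zeta$
be the bounded solution with zero mean of
$$
\partial_\tau\zeta=\dv\big(b(\nabla\zeta+(k\cdot\chi)k)\big)+k\cdot b(\Id+\nabla\chi)k-k\cdot Ak .
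$$
It is quadratic in $k$, and $|k|^{-2}\zeta$ satisfies \eqref{auxb}. Define
$$
P=1+ik\cdot\chi-\zeta,\qquad M_k=\big\langle k\cdot b(\nabla\zeta+(k\cdot\chi)k)\big\rangle,
$$
$$
m_0(\tau)=\exp\Big(-\int_0^\tau k\cdot Ak\Big),\qquad
m_1(\tau)=m_0(\tau)\exp\Big(-i\int_0^\tau M_k\Big).
$$
The process $M_k$ is real, stationary and cubic in $k$. Testing \eqref{cell} with
$k\cdot\chi$ gives $k\cdot Ak\ge\lambda|k|^2+\frac12\frac d{d\tau}\|k\cdot\chi\|^2$. Therefore
$k\cdot\hat a^\kappa k\ge\lambda|k|^2$ and
\begin{equation}\label{m01}
m_0=|m_1|\le Ce^{-\lambda|k|^2\tau},\qquad
|m_1-m_0|\le C|k|^3(1+\tau)e^{-\lambda|k|^2\tau}.
\end{equation}
Finally let $\beta_k(\tau)=e^{-c\tau}+|k|e^{-c|k|^2\tau}$ with a small $c>0$. Note that
$\int_0^\infty\beta_k^2\,d\tau\le C$.

\begin{lmm}\label{l_fibre}
The function $\rho=S_k(\tau,0)1-m_1P$ satisfies $\partial_\tau\rho=D\cdot J$ for some $J$,
and
\begin{equation}\label{rho}
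\|\rho(\tau)\|\le C|k|\beta_k(\tau),\qquad
\int_0^\infty\big(\|D\rho\|^2+\|J\|^2\big)d\tau\le C|k|^2 .
\end{equation}
Moreover, $\|S_k(\tau,0)f-m_0(\tau)\langle f\rangle\|\le C\beta_k(\tau)\|f\|$ for all
$f\in L^2(\T^d)$.
\end{lmm}

\begin{proof}
Let $p=S_k(\tau,0)f$ and $p^\circ=p-\langle p\rangle$. Testing the equation with $p^\circ$
gives
$$
\frac d{d\tau}\|p^\circ\|^2+\lambda\|Dp^\circ\|^2\le C|k|^2|\langle p\rangle|^2
\le C|k|^2e^{-2\lambda|k|^2\tau}\|f\|^2 .
$$
By \eqref{poin}, $\|p^\circ(\tau)\|\le C\beta_k(\tau)\|f\|$. The adjoint of $S_k(\tau,0)$ is a
propagator of the same kind, so by duality
\begin{equation}\label{meanzero}
\|S_k(\tau,0)f\|\le C\beta_k(\tau)\|f\|\qquad\text{if }\langle f\rangle=0 .
\end{equation}
The equations for $\chi$ and $\zeta$ give $(\partial_\tau-D\cdot bD)(m_1P)=m_1\mathcal R$, where
$$
\mathcal R=-(k\cdot Ak+iM_k)(P-1)+i\dv(\zeta bk)
+i\big(k\cdot b(\nabla\zeta+(k\cdot\chi)k)-M_k\big)-(k\cdot bk)\zeta .
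$$
The first three terms have zero mean and are of order $|k|^3$. The last one is of order
$|k|^4$. By \eqref{auxb}, \eqref{poin} and the Riesz theorem, $\mathcal R=D\cdot J_0$ with
$\int_\tau^{\tau+1}\|J_0\|^2\le C|k|^6$. Thus $J=bD\rho-m_1J_0$. Since
$\|\rho(0)\|\le C|k|$, the energy inequality and \eqref{m01} give the second bound in
\eqref{rho}.

The function $\rho_1=\rho-S_k(\tau,0)\rho(0)$ vanishes at $\tau=0$ and satisfies
$$
\frac d{d\tau}\|\rho_1\|^2+\lambda|k|^2\|\rho_1\|^2\le Ce^{-2\lambda|k|^2\tau}\|J_0\|^2 .
$$
Hence $\|\rho_1\|^2\le C|k|^4e^{-\lambda|k|^2\tau}$. As $\langle\rho(0)\rangle=0$, the first
bound in \eqref{rho} follows from \eqref{meanzero}. For $f=1$ the last statement follows
from \eqref{m01} and \eqref{rho}. For $\langle f\rangle=0$ it is \eqref{meanzero}.
\end{proof}

\subsection{Proof of Theorem \ref{t1} for $\alpha\le2$}

Let $\check u^\eps$ have Fourier transform $\mathbf 1_{K/\eps}(\xi)m_0(t/\eps^2)\hat\varphi(\xi)$,
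where $k=\eps\xi$. By \eqref{bloch} and Lemma \ref{l_fibre}, almost surely
\begin{equation}\label{red}
\|u^\eps-\check u^\eps\|_{L^2(\R^d\times(0,T))}\le C\eps\|\varphi\| .
\end{equation}
We have $m_0(t/\eps^2)=\exp(-t\xi\cdot\hat a^\kappa\xi-\eta^{1/2}\xi\cdot W^{\eps,\kappa}(t)\xi)$,
and $\hat a^\kappa\to\aeff$ by Lemma \ref{l_cor}. Consider
$$
n^\eps(\xi,t)=\eta^{-1/2}\mathbf 1_{K/\eps}(\xi)\big(m_0(t/\eps^2)-e^{-t\xi\cdot\hat a^\kappa\xi}\big)
+\xi\cdot W^\eps(t)\xi\;e^{-t\xi\cdot\aeff\xi}.
$$
By \eqref{m01} and the mean value theorem,
$$
|n^\eps|\le C|\xi|^2\big(|W^{\eps,\kappa}(t)|+|W^\eps(t)|\big)e^{-\lambda t|\xi|^2}.
$$
For fixed $(\xi,t)$, Taylor's formula and Lemma \ref{l_noise} show that $n^\eps\to0$ in
probability, and then in $L^2(\Omega)$ by uniform integrability. Also
$\E|n^\eps|^2\le Ct|\xi|^4e^{-2\lambda t|\xi|^2}$, and the integral of this bound over
$t>0$ does not depend on $\xi$. By dominated convergence,
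\begin{equation}\label{lin}
\eta^{-1/2}(\check u^\eps-\Pi_\eps u^{0,\kappa})-W^\eps:\nabla^2u^0\longrightarrow0
\quad\text{in }\mathcal H:=L^2(\Omega\times\R^d\times(0,T)).
\end{equation}

Let $\alpha<2$. Then $\eps=o(\eta^{1/2})$, and
$\|(1-\Pi_\eps)u^{0,\kappa}\|_{\mathcal H}\le C\eps\|\varphi\|$. So \eqref{red} and
\eqref{lin} show that $\eta^{-1/2}(u^\eps-u^{0,\kappa})-W^\eps:\nabla^2u^0\to0$ in
$\mathcal H$. Subtracting the expectation gives the same for $U^\eps$. By \eqref{red},
$(1-\Pi_\eps)U^\eps\to0$ in $\mathcal H$. All the claims now follow from Lemma
\ref{l_noise}.

Let $\alpha=2$. To obtain \eqref{main} from \eqref{lin}, we must show that the centred
part of $r^\eps=\eps^{-1}(\Pi_\eps u^\eps-\check u^\eps)$ tends to $0$ in $\mathcal H$. By
\eqref{red} and density we may assume that $\hat\varphi$ has compact support. For small
$\eps$ we then have $\hat r^\eps=\eps^{-1}(\langle\rho\rangle+m_1-m_0)\hat\varphi$. By
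\eqref{rho} the term with $\rho$ is $O(\eps)$ in $\mathcal H$. By \eqref{m01},
$\eps^{-1}(m_1-m_0)$ is bounded on the support of $\hat\varphi$ for $t\le T$. By the
ergodic theorem it converges almost surely to $-it\,e^{-t\xi\cdot\aeff\xi}\,\E M_\xi$.
Hence $r^\eps$ has a deterministic limit in $\mathcal H$, which proves (i). Finally,
$(1-\Pi_\eps)U^\eps$ is bounded in $\mathcal H$ by \eqref{red}, and
\begin{equation}\label{neg}
\|(1-\Pi_\eps)f\|_{H^{-\sigma}}\le\eps^\sigma\|f\| .
\end{equation}
This gives (ii).\qed

\section{The case $\alpha>2$}\label{s3}

\subsection{Variance bounds}

Periodicity plays no role until Section \ref{s35}. Fix $d$, $\lambda$ and a
non-increasing integrable function $\gamma\le1$. Let $\mathcal A$ be the class of all
measurable random fields $a(x,t)$ on $\R^d\times\R$ that satisfy {\bf a1}, are stationary
in $t$, and have strong mixing coefficient at most $\gamma$. This class is invariant
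under dilations of $x$. It is also invariant under $a(x,t)\mapsto a(x,-t)^\top$, so every
estimate below has an adjoint version. Constants depend only on $d$, $\lambda$ and
$\gamma$.

For $I=[s,t]$ let $S(I)=S(t,s)$ be the propagator of $\partial_tu=\dv(a\nabla u)$, and let
$\Gamma(x,t;y,s)$ be its kernel. We write $\ov S(r)=\E S(s+r,s)$.

\begin{thm}\label{t2}
For all $a\in\mathcal A$ and $f,g\in L^2(\R^d)$,
\begin{equation}\label{var1}
\int_0^\infty\E\big|(\wt S(L,0)f,g)\big|^2\,dL\le C\|f\|^2\|g\|^2,
\end{equation}
\begin{equation}\label{var2}
\E\|\wt S(L,0)f\|^2\le C\,\frac{\log^3(2+L)}{1+L}\,\|f\|^2\qquad(L>0).
\end{equation}
\end{thm}

We rely on the estimates of Nash and Aronson \cite{Na,Ar}. The kernel $\Gamma$ has
integral $1$ in $x$ and in $y$. With $r=t-s$ and $G_r(x)=r^{-d/2}e^{-|x|^2/(Cr)}$,
\begin{equation}\label{gauss}
0\le\Gamma(x,t;y,s)\le CG_r(x-y).
\end{equation}
There is $\nu>0$ such that, if $|x-x'|^2+|y-y'|^2+|t-t'|\le\delta r$ with $\delta\le1/4$,
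then
\begin{equation}\label{nash}
|\Gamma(x',t';y',s)-\Gamma(x,t;y,s)|\le C\delta^\nu G_r(x-y).
\end{equation}

\subsection{Auxiliary estimates}

Below $\psi$ denotes a real Lipschitz function. In the proofs it may be taken bounded,
and the general case follows by truncation. We put
$$
[f]_\ell^2=\int_{\R^d}\min(1,\ell|\xi|^2)\,|\hat f(\xi)|^2d\xi .
$$

\begin{lmm}\label{l_en}
Let $I=[s,t]$ have length $\ell$, and let $|\nabla\psi|\le\ell^{-1/2}$. Then
\begin{equation}\label{en1}
\begin{gathered}
\|e^\psi S(I)f\|\le C\|e^\psi f\|,\qquad
\|e^\psi(S(I)-1)f\|\le C\ell^{1/2}\|e^\psi\nabla f\|,\\
|((S(I)-1)f,g)|\le C\ell\,\|e^\psi\nabla f\|\,\|e^{-\psi}\nabla g\|,
\end{gathered}
\end{equation}
\begin{equation}\label{en2}
|((S(I)-1)f,g)|\le C[f]_\ell[g]_\ell .
\end{equation}
If $\partial_ru=\dv J$ on $I$, then
\begin{equation}\label{en3}
\sup_{r\in I}\,[u(r)]_\ell^2\le C\int_I\big(\|\nabla u\|^2+\|J\|^2\big).
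\end{equation}
\end{lmm}

\begin{proof}
The first bound in \eqref{en1} is obtained by testing the equation with $e^{2\psi}u$ and
using Gronwall's lemma. The function $w(r)=S(r,s)f-f$ solves
$\partial_rw=\dv(a(\nabla w+\nabla f))$, and the same argument gives
$$
\|e^\psi w(t)\|^2+\int_I\|e^\psi\nabla w\|^2\le C\ell\|e^\psi\nabla f\|^2 .
$$
Since $(w(t),g)=-\int_I(a(\nabla w+\nabla f),\nabla g)$, this proves \eqref{en1}. For
\eqref{en2}, split $f$ and $g$ at the frequency $\ell^{-1/2}$ and use \eqref{en1} and its
adjoint with $\psi=0$. For \eqref{en3}, multiply
$|\hat u(r)|^2\le\ell^{-1}\int_I|\hat u|^2+2\int_I|\xi||\hat u||\hat J|$ by
$\min(1,\ell|\xi|^2)$ and integrate in $\xi$.
\end{proof}

Given $\ell$, let $x_n=\ell^{1/2}n$ and $Q_n=x_n+\ell^{1/2}[0,1)^d$ for $n\in\Z^d$. For a
random function $u$, let $u_n$ be its mean over $Q_n$, and put
$$
o_{nj}(u)=\|u-u_n\|_{L^2(Q_j)},\qquad c_n(u)=\sum_je^{-|n-j|}\|o_{nj}(u)\|_2 .
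$$

\begin{lmm}\label{l_osc}
If $|\nabla\psi|\le\frac34\ell^{-1/2}$, then
$$
\sum_ne^{2\psi(x_n)}c_n(u)^2\le C\min\big(\E\|e^\psi u\|^2,\ \ell\,\E\|e^\psi\nabla u\|^2\big).
$$
Moreover, $\sum_nc_n(u)^2\le C\,\E[u]_\ell^2$.
\end{lmm}

\begin{proof}
We have $o_{nj}\le\|u\|_{L^2(Q_n)}+\|u\|_{L^2(Q_j)}$. Poincar\'e's inequality along a
monotone lattice path from $n$ to $j$ gives
$o_{nj}\le C\ell^{1/2}\sum_{|j'-n|\le|j-n|}\|\nabla u\|_{L^2(Q_{j'})}$. Hence
$$
c_n(u)\le C\sum_je^{-0.9|n-j|}\big(\E\|h\|^2_{L^2(Q_j)}\big)^{1/2}
$$
both for $h=u$ and for $h=\ell^{1/2}\nabla u$. Young's inequality gives the first claim.
The second follows by splitting $u$ at the frequency $\ell^{-1/2}$.
\end{proof}

The next lemma adapts an argument of Delmotte and Deuschel \cite{DD}. Only stationarity
in time is used.

\begin{lmm}\label{l_dd}
For $t>0$, $y\in\R^d$, deterministic $f$ and $|\nabla\psi|\le t^{-1/2}$,
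\begin{equation}\label{dd1}
\E\int e^{3|x-y|/\sqrt t}\,|\nabla_x\Gamma(x,t;y,0)|^2dx\le Ct^{-1-d/2},
\end{equation}
\begin{equation}\label{dd2}
\E\|e^\psi\nabla S(t,0)f\|^2\le\frac Ct\|e^\psi f\|^2,\qquad
\E\|\nabla S(t,0)f\|^2\le\frac Ct[f]_t^2\le C\|\nabla f\|^2 .
\end{equation}
\end{lmm}

\begin{proof}
By scaling take $t=1$. Let $H(r,y)=\E\int e^{3|x-y|}|\nabla_x\Gamma(x,r;y,0)|^2dx$. By
\eqref{gauss} and Caccioppoli's inequality, $\int_{1/2}^{3/4}H(r,y)\,dr\le C$. For
$s\in[\frac14,\frac12]$, the semigroup property, Jensen's inequality and \eqref{gauss} give
$$
|\nabla_x\Gamma(x,1;y,0)|^2\le C\int|\nabla_x\Gamma(x,1;z,s)|^2G_1(z-y)\,dz .
$$
By stationarity, $H(1,y)\le C\int H(1-s,z)e^{3|z-y|}G_1(z-y)\,dz$. Averaging over $s$
proves \eqref{dd1}.

For every constant $f_*$, the Cauchy--Schwarz inequality gives
$$
|\nabla S(1,0)f(x)|^2\le C\int e^{|x-y|}|\nabla_x\Gamma(x,1;y,0)|^2|f(y)-f_*|^2dy .
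$$
The choice $f_*=0$ yields the first bound in \eqref{dd2}. The choice $f_*=f_n$ for
$x\in Q_n$ yields $\E\|\nabla S(1,0)f\|^2_{L^2(Q_n)}\le Cc_n(f)^2$, and Lemma \ref{l_osc}
gives the second.
\end{proof}

We now introduce the quantity on which the induction runs. For $I=[s,t]$ of length $\ell$
and cubes $Q=z+\ell^{1/2}[0,1)^d$, $Q'=z'+\ell^{1/2}[0,1)^d$, let
$$
X(I;z,z')=e^{|z-z'|/\sqrt\ell}\Big(\int_Q\int_{Q'}|\wt\Gamma(x,t;y,s)|^2dy\,dx\Big)^{1/2}.
$$
The last factor is the Hilbert--Schmidt norm of $\mathbf 1_Q\wt S(I)\mathbf 1_{Q'}$. By
\eqref{gauss}, $X\le C$. Put
$$
\theta(\ell)=\sup\|X(I;z,z')\|_3,\qquad\hat X=X+\theta(\ell),
$$
$$
q_p(\ell)=\sup\|\hat X(I_1;z_1,z_1')\,\hat X(I_2;z_2,z_2')\|_p .
$$
Here $I_1$ and $I_2$ are consecutive intervals of length $\ell$. The suprema are taken
over all the points and over all $a\in\mathcal A$.

\begin{lmm}\label{l_theta}
We have $\theta(\ell)\to0$ as $\ell\to\infty$. Moreover, $q_{3/2}\le4\theta^2$,
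$q_2^2\le C\theta^3$, and for $0<\delta\le1/4$
\begin{equation}\label{q3}
q_3(\ell)\le C\big(\theta(\ell)+\delta^\nu\big)\theta(\ell)+C\gamma(\delta\ell)^{1/3}.
\end{equation}
\end{lmm}

\begin{proof}
The bounds on $q_{3/2}$ and $q_2$ follow from H\"older's inequality and $X\le C$. If the
final time of the kernel in $X(I_1;z_1,z_1')$ is moved back by $\delta\ell$, this variable
changes by at most $C\delta^\nu$, by \eqref{nash}. Applying \eqref{cov} to the third powers
of the modified variable and of $X(I_2;z_2,z_2')$ gives \eqref{q3}.

By \eqref{gauss} and \eqref{nash}, the kernels rescaled to $\ell=1$ are equicontinuous and
have uniform Gaussian tails. So, to prove that $\theta\to0$, it is enough to show that
$V=(S(\ell,0)f,g)$ satisfies $\Var V\to0$, uniformly in $a\in\mathcal A$ and in real $f,g$
of norm $1$.

Let $u(r)=S(r,0)f$ and $v(r)=S(\ell,r)^*g$. Suppose that $a$ is replaced by another matrix
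$a'$ satisfying {\bf a1} on a time interval $J$ contained in one half of $[0,\ell]$. We
mark the new objects by primes. Then
$$
V-V'=\int_J((a'-a)\nabla u,\nabla v')=\int_J((a'-a)\nabla u',\nabla v).
$$
If $J$ lies in the first half, the energy identity and the adjoint of \eqref{nash} give
$\int_J\|\nabla v'\|^2\le C(|J|/\ell)^\nu$. In the second half the same holds for $u'$.
Therefore
\begin{equation}\label{sens}
|V-V'|^2\le C(|J|/\ell)^\nu\int_J\big(\|\nabla u\|^2+\|\nabla v\|^2\big),
\end{equation}
and the last integral, extended to $[0,\ell]$, is at most $C$.

Cut $[0,\ell]$ into an even number $M$ of equal pieces, and let $\delta<1/M$. Replace $a$
by $\Id$ on the final part of length $\delta\ell$ of each piece. This turns $V$ into $V_1$,
and $|V-V_1|\le CM\delta^{\nu/2}$ by \eqref{sens}. Let $V_2$ be obtained by making the $M$
modified pieces independent, with unchanged laws. Write $V_1$ and $V_1^2$ as integrals of
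products of the $M$ kernels. Using \eqref{gauss}, and \eqref{cov} $M-1$ times, we get
$|\Var V_1-\Var V_2|\le C_M\gamma(\delta\ell)$. By the Efron--Stein inequality \cite{St},
$\Var V_2$ is at most half the sum of the mean square changes caused by resampling one
piece. So \eqref{sens} gives $\Var V_2\le CM^{-\nu}$. It remains to let $\ell\to\infty$,
then $\delta\to0$, then $M\to\infty$.
\end{proof}

\subsection{Almost additive families}

Fix $L>0$. Let $\cD_i$ be the partition of $[0,L]$ into intervals of length
$\ell_i=2^{-i}L$, and let $\cD=\bigcup_{i\ge0}\cD_i$. A \emph{family} assigns to each
$I\in\cD$ a centred $\cF_I$-measurable variable $G(I)$ with values in a separable Hilbert
space. Its defect of additivity is
$$
\Delta G(I)=G(I)-G(I_1)-G(I_2),
$$
where $I_1$ and $I_2$ are the left and right halves of $I$. For $I=[s,t]$ put
$$
w(I)=\frac{|I|}{\sqrt{t(L-s)}} .
$$
Let $J_1,\dots,J_M$ be the consecutive equal parts of $I$, with $J_j=[s_j,t_j]$. Then
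$t_j\ge jt/M$ and $L-s_j\ge(M+1-j)(L-s)/M$. Hence
\begin{equation}\label{w}
w(J_j)^2\le\frac{w(I)^2}{j(M+1-j)},\qquad
\sum_jw(J_j)^2\le C\,\frac{\log(2M)}M\,w(I)^2 .
\end{equation}
Finally, define the bounded function
$$
\Phi(\ell)=\sum_{i\ge1}2^{-2i/5}\big(q_3(2^{-i}\ell)+\gamma(2^{-i}\ell)^{1/3}\big).
$$
Any exponent in $(\frac13,\frac12)$ could replace $\frac25$. Clearly
\begin{equation}\label{Phi}
\Phi(\ell/2)+q_3(\ell/2)+\gamma(\ell/2)^{1/3}\le C\Phi(\ell).
\end{equation}

\begin{lmm}\label{l_tree}
If $\|G(I)\|_\infty\le w(I)$ and $\|\Delta G(I)\|_3\le q_3(|I|/2)\,w(I)$ for all $I\in\cD$,
then $\|G([0,L])\|_3\le C\Phi(L)$.
\end{lmm}

\begin{proof}
Let $Z_1,\dots,Z_n$ be centred, bounded, and measurable with respect to successive
intervals separated by gaps of length at least $r$. We claim that
\begin{equation}\label{ros}
\Big\|\sum Z_j\Big\|_3\le C\Big(\sum\|Z_j\|_3^2\Big)^{1/2}+C\gamma(r)^{1/3}\sum\|Z_j\|_\infty .
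\end{equation}
In a Hilbert space, $|x+y|^3\le|x|^3+3|x|\,{\rm Re}(x,y)+3|x||y|^2+|y|^3$. Take for $x$ a
partial sum and for $y$ the next term, and estimate $\E(|x|x,y)$ by \eqref{cov}. Let $\mu$
be the largest $L^3$ norm of a partial sum, and let $\varsigma^2=\sum\|Z_j\|_3^2$. Summing,
we find $\mu^3\le C\gamma(r)(\sum\|Z_j\|_\infty)^3+3\mu\varsigma^2+\varsigma^3$. This gives
\eqref{ros}.

Let $g_i=\max_{I\in\cD_i}\|G(I)\|_3/w(I)$, so that $g_i\le1$, and let $M=2^n$. For
$I\in\cD_i$, the variable $G(I)$ equals the sum of $G(J)$ over the $M$ intervals
$J\in\cD_{i+n}$ inside $I$, plus $M-1$ defects. Apply \eqref{ros} separately to the even
and to the odd intervals $J$, and use \eqref{w}. This gives
$$
g_i\le C\Big(\frac{\log(2M)}M\Big)^{1/2}g_{i+n}
+C_M\sum_{i<j\le i+n}\big(q_3(\ell_j)+\gamma(\ell_j)^{1/3}\big).
$$
Fix $M$ so large that the coefficient of $g_{i+n}$ is at most $M^{-2/5}$. Iterating gives
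$g_0\le C\Phi(L)$, and $w([0,L])=1$.
\end{proof}

The second lemma turns third moment bounds into a variance bound without loss.

\begin{lmm}\label{l_var}
Let $B(I)\ge0$ be non-decreasing with respect to inclusion. Suppose that for all $I\in\cD$
\begin{equation}\label{hyp}
\|G(I)\|_\infty\le B(I),\quad\|G(I)\|_3\le\Phi(|I|)B(I),\quad
\|\Delta G(I)\|_{3/2}\le\Phi(|I|)^2B(I).
\end{equation}
Then for every $n\ge0$
$$
\|G([0,L])\|_2^2\le3\sum_{I\in\cD_n}\|G(I)\|_2^2
+C\sum_{i<n}\Phi(\ell_i)^3\sum_{I\in\cD_i}B(I)^2 .
$$
\end{lmm}

\begin{proof}
Let $N_i=\sum\E(G(I),G(I'))$, where the sum runs over the ordered pairs of equal or
adjacent intervals of $\cD_i$. Then $N_0=\|G([0,L])\|_2^2$ and
$N_n\le3\sum_{\cD_n}\|G(I)\|_2^2$. In $N_i$ replace every $G(I)$ by $G(I_1)+G(I_2)$. By
H\"older's inequality, \eqref{hyp} and \eqref{Phi}, each term changes by at most
$C\Phi(\ell_i)^3B(I)B(I')$. The new sum consists of $N_{i+1}$ and of the covariances of
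pairs of halves at distance at least $\ell_i/2$. By \eqref{cov} and \eqref{Phi}, these
covariances obey the same bound. So
$|N_i-N_{i+1}|\le C\Phi(\ell_i)^3\sum_{\cD_i}B(I)^2$, and we sum over $i<n$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}\label{s34}

For $I=[s,t]\in\cD$ consider the centred $\cF_I$-measurable operator
$$
F(I)=\ov S(L-t)\,\wt S(I)\,\ov S(s).
$$
Note that $F([0,L])=\wt S(L,0)$. We write $u(r)=S(r,0)f$ and $v(r)=S(L,r)^*g$. Since $I$ is
dyadic, either $s=0$ or $t\le2s$, and similarly at the other end.

\medskip
\emph{Step 1. The defect is quadratic.}
Let $\ell=|I|/2$ and
$$
R_1=S(I_1)\ov S(s)-\ov S(s+\ell),\qquad R_2=\ov S(L-t)S(I_2)-\ov S(L-t+\ell).
$$
Then $\ov S(L-t)S(I)\ov S(s)=(\ov S(L-t+\ell)+R_2)(\ov S(s+\ell)+R_1)$. Subtracting the
expectation, we obtain
\begin{equation}\label{defect}
\Delta F(I)=R_2R_1-\E(R_2R_1).
\end{equation}
Further, $R_1f=\wt S(I_1)\ov u(s)-\E[\wt S(I_1)u(s)]$, and $\wt S(I_1)$ annihilates
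constants. Hence, with the cubes of side $\ell^{1/2}$,
\begin{equation}\label{R1}
\|R_1f\|_{L^2(Q_n)}\le\sum_je^{-|n-j|}\hat X(I_1;x_n,x_j)\,\|o_{nj}(u(s))\|_2 .
\end{equation}
The same bound holds for $R_2^*g$, with $\hat X(I_2;x_j,x_n)$ and $v(t)$. So for $p\ge1$
\begin{equation}\label{Z}
\|(R_2R_1f,g)\|_p\le q_p(\ell)\sum_nc_n(u(s))\,c_n(v(t)).
\end{equation}

\medskip
\emph{Step 2. Weighted bounds.}
We claim that for $|\nabla\psi|\le L^{-1/2}$ and $p\in\{2,3\}$
\begin{equation}\label{vec}
\|e^\psi F(I)f\|_\infty\le Cw(I)\|e^\psi f\|,\qquad
\|e^\psi\Delta F(I)f\|_p\le Cq_p(\ell)\,w(I)\|e^\psi f\| .
\end{equation}
For the first bound, apply \eqref{en1} or its adjoint to
$(F(I)f,g)=(\wt S(I)\ov u(s),\ov v(t))$. We put a gradient on $\ov u(s)$ if $s>0$ and on
$\ov v(t)$ if $t<L$, and estimate these gradients by \eqref{dd2}.

For the second bound, note that $L^{-1/2}\le\frac34\ell^{-1/2}$. Lemma \ref{l_osc} and, when
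$s>0$, \eqref{dd2} give
\begin{equation}\label{cu}
\sum_ne^{2\psi(x_n)}c_n(u(s))^2\le C\,\frac\ell t\,\|e^\psi f\|^2 .
\end{equation}
If $t=L$, then $R_2=\wt S(I_2)$ and $w(I)^2=2\ell/t$. By \eqref{R1}, the $L^p(\Omega)$ norm of
$\|R_2R_1f\|_{L^2(Q_j)}$ is at most $q_p(\ell)\sum_ne^{-|j-n|}c_n(u(s))$. The claim follows
from \eqref{cu} and the inequalities of Minkowski (here $p\ge2$) and Young.

If $t<L$, then $r:=L-t\ge2\ell$ and $L\ge4\ell$. For fixed $x$ use \eqref{Z} with $g$ the Dirac
mass at $x$, so that $v(t)=v_x:=\Gamma(x,L;\cdot,t)$. The function
$\psi_x(y)=(L^{-1/2}+\frac14r^{-1/2})|x-y|$ has Lipschitz constant below
$\frac34\ell^{-1/2}$ and below $\frac32r^{-1/2}$. By Lemma \ref{l_osc} and the adjoint of
\eqref{dd1},
$$
\sum_ne^{2\psi_x(x_n)}c_n(v_x)^2\le C\ell\,r^{-1-d/2}.
$$
The Cauchy--Schwarz inequality in \eqref{Z} now gives
$$
e^{2\psi(x)}\|R_2R_1f(x)\|_p^2\le Cq_p(\ell)^2\,\ell\,r^{-1-d/2}
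\sum_ne^{2\psi(x_n)}c_n(u(s))^2e^{-|x-x_n|/(2\sqrt r)} .
$$
By \eqref{cu} the integral of this over $x$ is at most
$Cq_p(\ell)^2\ell^2(tr)^{-1}\|e^\psi f\|^2$. Since $r\ge(L-s)/2$, Minkowski's inequality
completes the proof of \eqref{vec}.

Lemma \ref{l_tree} and \eqref{vec} yield
\begin{equation}\label{vec2}
\|e^\psi\wt S(L,0)f\|_3\le C\Phi(L)\|e^\psi f\|\qquad\text{if }|\nabla\psi|\le L^{-1/2}.
\end{equation}

\medskip
\emph{Step 3. The induction over scales.}
We show that
\begin{equation}\label{sum}
\theta\le C\Phi\qquad\text{and}\qquad\sum_{j\in\Z}\Phi_j<\infty,\quad\text{where }
\Phi_j=2^j\sup_{2^{j-1}<\ell\le2^j}\Phi(\ell)^3 .
\end{equation}
Put $S'=S(L,0)$ and $S''=S(2L,L)$. Then
$$
\wt S(2L,0)=\wt S''\,\ov{S'}+\ov{S''}\,\wt S'+\wt S''\wt S'-\E(\wt S''\wt S').
$$
Let $Q$, $Q'$ be cubes of side $\sqrt{2L}$ with corners $z$, $z'$, and let
$N=|z-z'|/\sqrt L$. We bound the Hilbert--Schmidt norm of each term from $L^2(Q')$ to
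$L^2(Q)$, in $L^3(\Omega)$.

The kernel of the first term is $(\wt S''f_y)(x)$ with $f_y=\ov\Gamma(\cdot,L;y,0)$. Take
$\psi(x)=|x-z'|/\sqrt L$. For $y\in Q'$ we have $\|e^\psi f_y\|^2\le CL^{-d/2}$ by
\eqref{gauss}, and $e^\psi\ge ce^N$ on $Q$. So \eqref{vec2} and Minkowski's inequality in $y$
give the bound $Ce^{-N}\Phi(L)$. The second term is the adjoint of a term of the same
form. For the last two terms, cover $Q$ and $Q'$ by boundedly many lattice cubes of side
$\sqrt L$. For a pair $Q_j$, $Q_{j'}$ of these, the norm of $\wt S''\wt S'$ is at most
$q_3(L)\sum_ne^{-|j-n|-|n-j'|}\le Cq_3(L)e^{-3N/4}$. The weight in the definition of
$\theta(2L)$ is $e^{N/\sqrt2}$, and $1/\sqrt2<3/4$. By \eqref{Phi} we get
$\theta(2L)\le C\Phi(2L)$.

For a bounded function $h\ge0$ and $J\in\Z$ consider the finite quantity
$$
|h|_J=\Big(\sum_{j\le J}2^j\sup_{2^{j-1}<\ell\le2^j}h(\ell)^3\Big)^{1/3}.
$$
We have $|h(2^{-i}\cdot)|_J\le2^{i/3}|h|_J$. Since $\gamma$ is monotone and integrable,
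$|\gamma(\delta\,\cdot)^{1/3}|_J\le C_\delta$ for all $J$. As $\frac25>\frac13$, the definition of
$\Phi$ gives $|\Phi|_J\le C_1|q_3|_J+C$. On the other hand, $\theta\to0$ and
$\theta\le C\Phi$. So by \eqref{q3} we can fix $\delta$ and $\ell_*$ such that
$$
q_3(\ell)\le\frac1{2C_1}\Phi(\ell)+C\gamma(\delta\ell)^{1/3}\qquad\text{for }\ell\ge\ell_* .
$$
Therefore $|\Phi|_J\le\frac12|\Phi|_J+C$ for all $J$, and \eqref{sum} follows.

\medskip
\emph{Step 4. The scalar family.}
Let $G(I)=(F(I)f,g)=(\wt S(I)\ov u(s),\ov v(t))$ and
$$
B_0(I)^2=\E[u(s)]^2_{|I|}\;\E[v(t)]^2_{|I|}.
$$
By \eqref{en2}, \eqref{defect}, \eqref{Z} and Lemma \ref{l_osc},
\begin{equation}\label{sc}
\|G(I)\|_\infty\le CB_0(I),\qquad\|\Delta G(I)\|_p\le Cq_p(|I|/2)B_0(I).
\end{equation}
We have $\E[u(s)]^2_{|I|}\le C|I|t^{-1}[f]_L^2$. This is obvious for $s=0$ and follows from
\eqref{dd2} for $s>0$. With the adjoint bound it gives $B_0(I)\le Cw(I)[f]_L[g]_L$. Lemma
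\ref{l_tree} then shows that
$$
\|(\wt S(L,0)f,g)\|_3\le C\Phi(L)[f]_L[g]_L\qquad\text{for all }L,f,g .
$$
Applying this on $I$ to the functions $\ov u(s)$ and $\ov v(t)$, we get
$\|G(I)\|_3\le C\Phi(|I|)B_0(I)$. Also $q_{3/2}(|I|/2)\le C\Phi(|I|)^2$, by Lemma
\ref{l_theta}, \eqref{sum} and \eqref{Phi}.

Put $h_f(r)=\E\|\nabla S(r,0)f\|^2$ and $h^*_g(r)=\E\|\nabla S(r,0)^*g\|^2$. By \eqref{en3} and
stationarity we conclude that $G$ satisfies \eqref{hyp} with
\begin{equation}\label{B}
B(I)=C\Big(\int_Ih_f(r)\,dr\int_Ih_g^*(L-r)\,dr\Big)^{1/2}.
\end{equation}
By \eqref{dd2}, it also satisfies \eqref{hyp} with
\begin{equation}\label{B2}
B(I)=C|I|\,\|\nabla f\|\,\|\nabla g\| .
\end{equation}

\medskip
\emph{Step 5. Conclusion.}
Let $n\ge0$ be the least integer with $\ell_n\le1$. If $\ell_i\le2^j$, then for $B$ as in
\eqref{B}
$$
\sum_{I\in\cD_i}B(I)^2\le CV_j(L),\qquad
V_j(L)=\int_0^L\!\!\int_0^L\mathbf 1_{\{|r-r'|\le2^j\}}h_f(r)h_g^*(L-r')\,dr\,dr' .
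$$
The energy inequality gives $\int_0^\infty h_f\le C\|f\|^2$ and
$\int_0^\infty h^*_g\le C\|g\|^2$. Hence $\int_0^\infty V_j\,dL\le C2^j\|f\|^2\|g\|^2$. By Lemma
\ref{l_var},
$$
\E|(\wt S(L,0)f,g)|^2\le CV_0(L)+C\sum_{j\ge1}2^{-j}\Phi_jV_j(L).
$$
Integrating in $L$ and using \eqref{sum}, we obtain \eqref{var1}.

In \eqref{var2} we may assume $L\ge1$. Write
$$
\wt S(L,0)f=\sum_{I\in\cD_n}F(I)f+\sum_{i<n}\sum_{I\in\cD_i}\Delta F(I)f .
$$
By Lemma \ref{l_theta} and \eqref{sum}, $q_2(\ell)^2\le C/\ell$. Also
$\sum_{j\ge1}\gamma(j\ell)\le C/\ell$. Use \eqref{vec} with $p=2$ for equal or adjacent
intervals, and \eqref{cov} for all other pairs. By \eqref{w}, the sum over $\cD_i$ then has
second moment at most
$$
C\ell_i^{-1}\sum_{I\in\cD_i}w(I)^2\|f\|^2\le C(i+1)L^{-1}\|f\|^2\qquad(0\le i\le n).
$$
There are $n+1\le C\log(2+L)$ such sums, and \eqref{var2} follows.\qed

\subsection{Proof of Theorem \ref{t1} for $\alpha>2$}\label{s35}

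Now $\kappa\to\infty$. A parabolic change of scale turns $b(z,\tau)$ into
$a(\kappa^{-1/2}x,s)$, which belongs to $\mathcal A$. So the preceding results hold for $b$,
with $\Phi(|I|)$ replaced by $\Phi(\kappa|I|)$ and with an extra factor $\kappa^{-1}$ on the
right of \eqref{var1}. The function $\Phi$ does not depend on $\eps$. By \eqref{var2},
$\|U^\eps\|_{\mathcal H}\le C|\log\eps|^2\|\varphi\|$ for small $\eps$. In view of \eqref{neg}
and Lemma \ref{l_noise}, it only remains to prove \eqref{main}.

\medskip
\emph{Step 1. Passage to the torus.}
Let $\vartheta\in C_0^\infty(\R^d)$ with $\|\vartheta\|=1$. For periodic $f$ put
$f^N(z)=N^{-d/2}\vartheta(z/N)e^{ik\cdot z}f(z)$. As $N\to\infty$ we have $\|f^N\|\to\|f\|$,
and $\|\nabla f^N\|\to|k|$ if $f=1$. Suppose that an operator $R$ commutes with integer
shifts and has a kernel with a Gaussian bound. Its commutator with $\vartheta(\cdot/N)$ is
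$O(1/N)$. Hence $(Rf^N,g^N)\to(R_kf,g)$, where $R_k=e^{-ik\cdot z}Re^{ik\cdot z}$ acts on
periodic functions. By Fatou's lemma, \eqref{var1} and the bounds \eqref{hyp}, \eqref{B2}
pass to $S_k$. In particular,
$$
\int_0^\infty\E\big|\langle\wt S_k(t/\eps^2,0)f\rangle\big|^2dt
\le C\eps^2\kappa^{-1}\|f\|^2=C\eta\|f\|^2 .
$$
By \eqref{bloch}, $\|\Pi_\eps U^\eps\|_{\mathcal H}\le C\|\varphi\|$. The same bound holds for
$W^\eps:\nabla^2u^0$. So we may assume that $\hat\varphi$ has compact support.

Fix $\xi\ne0$ and $t>0$. Let $k=\eps\xi$, $L=t/\eps^2$ and $\mu=k\cdot\aeff k$, so that
$L|k|^2$ and $L\mu$ do not depend on $\eps$. Let $p(\tau)=S_k(\tau,0)1$ and
$p_*(\tau)=S_k(L,\tau)^*1$. For $I=[\tau_1,\tau_2]\in\cD$ define
$$
G(I)=\big(\wt S_k(I)\ov p(\tau_1),\ov p_*(\tau_2)\big)+e^{-L\mu}\int_Ik\cdot\Xi(\kappa\tau)k\,d\tau .
$$
For small $\eps$, the Fourier transform of $\Pi_\eps U^\eps-W^\eps:\nabla^2u^0$ at $(\xi,t)$ is
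$\eta^{-1/2}G([0,L])\hat\varphi(\xi)$.

The family $G$ satisfies \eqref{hyp} with $B(I)=C|I||k|^2$ and $\Phi(\kappa|I|)$. For its
first term this has just been shown. Its second term is additive, and Lemma \ref{l_tree}
gives $\|\int_0^\ell\Xi\|_3\le C\ell\,\Phi(\ell)$, because $\Xi$ is bounded and
$w(J)\ge|J|/\ell$ on $[0,\ell]$.

Lemma \ref{l_var} with $\kappa\ell_n\le1$, together with \eqref{sum}, now gives
$\E|G([0,L])|^2\le CL|k|^4/\kappa=C\eta t|\xi|^4$. By dominated convergence it suffices to
show that $\eta^{-1}\E|G([0,L])|^2\to0$ for fixed $\xi$ and $t$. From here on constants may
depend on $\xi$ and $t$.

Fix $j_0\ge0$. Since $\kappa L\to\infty$, for small $\eps$ we can choose $n$ such that
$h:=\ell_n$ satisfies $2^{j_0-1}<\kappa h\le2^{j_0}$. Then $h\to0$, and
$\|G(I)\|_\infty\le C2^{j_0}\eta$ on $\cD_n$. By Lemma \ref{l_var},
$$
\eta^{-1}\E|G([0,L])|^2\le C2^{j_0}\sum_{I\in\cD_n}\E|G(I)|+C\sum_{j>j_0}\Phi_j .
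$$
The last sum is small for large $j_0$, by \eqref{sum}. So it is enough to prove that, for
fixed $j_0$,
\begin{equation}\label{goal}
\sum_{I\in\cD_n}\E|G(I)|\longrightarrow0 .
\end{equation}
There are $L/h$ terms. Thus an error $o(h|k|^2)$ in each of them is harmless.

\medskip
\emph{Step 2. Replacing the mean solutions.}
Put
$$
p^0(\tau)=e^{-\tau\mu}(1+ik\cdot\chi^\infty),\qquad
p_*^0(\tau)=e^{-(L-\tau)\mu}(1+ik\cdot\chi_*^\infty).
$$
By Lemma \ref{l_cor}, $A^\kappa=\langle a(\Id+\nabla\chi^\infty)\rangle+o(1)$ in $L^2(\Omega)$, and
the main term has expectation $\aeff$. By \eqref{cov} and \eqref{m01} it follows that
$\|m_1(\tau)-e^{-\tau\mu}\|_2\to0$ uniformly on $[0,L]$. Lemma \ref{l_cor} and stationarity also
give $\|DP(\tau)-i(\Id+\nabla\chi^\infty)k\|_2=o(|k|)$ uniformly in $\tau$. As $m_1$ is bounded,
$$
\sup_{\tau\le L}\|D(m_1P-p^0)(\tau)\|_2=o(|k|).
$$
The proofs of \eqref{en2} and \eqref{en3} work on the torus, with $\nabla$ replaced by $D$ and
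with the frequencies running over $k+2\pi\Z^d$. Write $p-p^0=\rho+(m_1P-p^0)$, and use
\eqref{en3} and \eqref{rho} for $\rho$. We obtain
$$
\sum_{I\in\cD_n}[\ov p(\tau_1)-p^0(\tau_1)]_h^2\le C|k|^2+o(L|k|^2)\longrightarrow0,\qquad
\sum_{I\in\cD_n}[p^0(\tau_1)]_h^2\le C .
$$
The effective matrix of $\ov a^{\,\top}$ is the transpose of $\aeff$. So the same bounds hold
for $\ov p_*(\tau_2)$ and $p_*^0(\tau_2)$. By \eqref{en2} and the Cauchy--Schwarz inequality, we
may replace $\ov p$ and $\ov p_*$ by $p^0$ and $p_*^0$ in \eqref{goal}.

\medskip
\emph{Step 3. One short interval.}
For $\tau\in I$ let $y(\tau)=S_k(\tau,\tau_1)p^0(\tau_1)-p^0(\tau_1)$. Then $y(\tau_1)=0$ and
$\partial_\tau y=D\cdot(bDy+J)$ with $J=bDp^0(\tau_1)$. Splitting $J=P_NJ+(1-P_N)J$ in the energy
estimate gives
$$
\E\int_I\|Dy\|^2\le Ch|k|^2\Big(N^2h+\big\|(1-P_N)\big(a(\Id+\nabla\chi^\infty)\big)\big\|_2^2+|k|^2\Big).
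$$
Letting $\eps\to0$ and then $N\to\infty$, we see that the left side is $o(h|k|^2)$, uniformly in
$I$. Consequently, in $L^1(\Omega)$,
\begin{align*}
\big((S_k(I)-1)p^0(\tau_1),p_*^0(\tau_2)\big)&=-\int_I\big(bDy+J,Dp_*^0(\tau_2)\big)\,d\tau\\
&=-e^{-L\mu}\int_Ik\cdot\big\langle(\Id+\nabla\chi_*^\infty)^\top b\,(\Id+\nabla\chi^\infty)\big\rangle k\,d\tau
+o(h|k|^2).
\end{align*}
After centring, the main term cancels the second term of $G(I)$. This proves \eqref{goal}
and completes the proof of Theorem \ref{t1}.\qed

\section{The smooth and the diffusion cases}\label{s4}

In this section $\alpha<2$. By Theorem \ref{t1}(iii), higher order homogenization amounts to
expanding the constant matrix $\hat a^\kappa$ at $\kappa=0$. We do this in the two settings of
\cite{KPP24}.
\begin{itemize}
\item[\bf (S)] The field $a$ is smooth, and for each $N$ the norm
$\|a\|_{C^N(\T^d\times[0,1])}$ has finite moments of all orders.
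\item[\bf (D)] $a(z,s)={\rm a}(z,Y_s)$, where ${\rm a}$ is symmetric and $Y$ is a stationary
diffusion in $\R^n$ with generator $\cL$. The matrix ${\rm a}$ and the coefficients of $\cL$
are bounded together with all their derivatives.
\end{itemize}
In case (D), condition {\bf m2} holds in particular if $\cL$ is uniformly elliptic and its
drift $\mathbf b$ satisfies $\mathbf b(y)\cdot y/|y|\le-c|y|^p$ for large $|y|$, with $p>-1$.
Indeed, $\gamma$ then decays faster than any power \cite{PV}.

\subsection{Higher order correctors and the expansion}

Following \cite{KPP24}, put $\chi^{(0)}=\chi^0$, and for $j\ge1$ define $\chi^{(j)}$ with zero
mean by
$$
\dv(a\nabla\chi^{(j)})=\partial_s\chi^{(j-1)}\quad\text{in case (S)},\qquad
\dv({\rm a}\nabla\chi^{(j)})=-\cL\chi^{(j-1)}\quad\text{in case (D)}.
$$
By elliptic regularity, in case (S) these functions and their derivatives have all moments.
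In case (D) they are functions of $(z,y)$ with bounded derivatives, and we evaluate them at
$y=Y_s$. Let $a^{j,\rm eff}=\E\langle a\nabla\chi^{(j)}\rangle$, and let $u^j$ solve
\begin{equation}\label{uj}
\partial_tu^j=\dv(\aeff\nabla u^j)+\sum_{i=1}^ja^{i,\rm eff}:\nabla^2u^{j-i},\qquad u^j(x,0)=0 .
\end{equation}
For $\varphi\in L^2$ these equations are solved in Fourier variables.

\begin{thm}\label{t3}
Assume {\bf (M)} and either {\rm(S)} or {\rm(D)}. Let $0<\alpha<2$, $d\ge1$ and
$J\ge\lfloor\frac\alpha{2(2-\alpha)}\rfloor$. Then
$$
\eps^{-\alpha/2}\Big(u^\eps-u^0-\sum_{j=1}^J\eps^{j(2-\alpha)}u^j\Big)
$$
converges in law, in the norm topology of $L^2(\R^d\times(0,T))$, to the solution of
\eqref{spde}.
\end{thm}

Case (S) is Theorem 1 of \cite{KPP24} under weaker assumptions on the mixing rate, on the
initial function and on symmetry. Case (D) was known for $\alpha\le1$ \cite{KPP24}, and an
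expansion of this type was known for $d=1$ \cite{KPP22}.

\subsection{Proof of Theorem \ref{t3}}

We claim that for every unit vector $e$
\begin{equation}\label{exp}
e\cdot\hat a^\kappa e=e\cdot a_J(\kappa)e+O(\kappa^{J+1}),\qquad
a_J(\kappa)=\aeff+\sum_{j=1}^J\kappa^ja^{j,\rm eff}.
\end{equation}
Put $\phi=e\cdot\chi^\kappa$ and $\Psi=\sum_{j=0}^J\kappa^je\cdot\chi^{(j)}$. Then \eqref{exp} says
that
\begin{equation}\label{exp2}
\E\langle e\cdot a\nabla\phi\rangle=\E\langle e\cdot a\nabla\Psi\rangle+O(\kappa^{J+1}).
\end{equation}

In case (S) the stationary function $w=\phi-\Psi$ solves
$$
\kappa\partial_sw=\dv(a\nabla w)-\kappa^{J+1}e\cdot\partial_s\chi^{(J)} .
$$
So \eqref{exp2} follows from \eqref{auxs}.

In case (D) we do not try to approximate $\phi$ by $\Psi$, but use $\Psi$ as a test function.
By construction,
$$
\kappa\cL\Psi=-\dv\big({\rm a}(e+\nabla\Psi)\big)+\kappa^{J+1}e\cdot\cL\chi^{(J)} .
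$$
The process $\phi$ is adapted to $Y$, bounded in $L^2(\T^d)$ uniformly in $\kappa$, and
absolutely continuous with values in $H^{-1}(\T^d)$. The process $(\phi(s),\Psi(\cdot,Y_s))$ is
stationary. It\^o's formula and \eqref{cell} therefore give
\begin{align*}
0&=-\E\big(a(e+\nabla\phi),\nabla\Psi\big)+\kappa\,\E(\phi,\cL\Psi)\\
&=-\E\big(a(e+\nabla\phi),\nabla\Psi\big)+\E\big(\nabla\phi,a(e+\nabla\Psi)\big)+O(\kappa^{J+1}).
\end{align*}
Since $a$ is symmetric, the terms containing both gradients cancel. What remains is
\eqref{exp2}.

For small $\kappa$ the matrices $\hat a^\kappa$ and $a_J(\kappa)$ are uniformly elliptic. By
\eqref{exp}, $e^{-t\xi\cdot\hat a^\kappa\xi}-e^{-t\xi\cdot a_J(\kappa)\xi}=O(\kappa^{J+1})$ uniformly
in $t$ and $\xi$. The derivatives of the second exponential with respect to $\kappa$ are also
bounded uniformly in $t$ and $\xi$. By \eqref{uj}, its Taylor coefficients of order $j\le J$
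at $\kappa=0$, multiplied by $\hat\varphi$, are the functions $\hat u^j$. Hence
$$
\sup_{t\le T}\Big\|u^{0,\kappa}(t)-\sum_{j=0}^J\kappa^ju^j(t)\Big\|\le C\kappa^{J+1}\|\varphi\| .
$$
Since $(J+1)(2-\alpha)>\alpha/2$, the result follows from Theorem \ref{t1}(iii).\qed

\end{document}
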